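# Of Incoherent Operations and Physical Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egloff, Matera, Theurer and Plenio introduced local operations and physical wires (LOP) as an operational basis for coherence theory. They showed that LOP implements every incoherent-quantum operation on a $d$-dimensional wire with heralded probability $1/d$. We determine how far apart the two classes are. With a $k$-dimensional coherent ancilla, LOP simulates every such operation with fidelity at least $\frac18\sqrt{k/d}$. This is optimal for all $k\le d$ up to a power of $\log d$, even with a maximally coherent catalyst. Some incoherent operations therefore cost $\log d-O(\log\log d)$ bits of coherence, nearly as much as an arbitrary channel. The cost obeys a strong converse and persists when the operation is used many times in sequence. We also show that the heralded probability $1/d$ is optimal up to a constant factor.

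---

A resource theory can fix its free operations by what they cannot create, or by the steps from which they are built. For coherence, the first choice leads to the incoherent operations (IO) [2] and, in the presence of an unrestricted second system, to the incoherent-quantum operations (IQO) [3]. These in general have no dilation built from free ingredients [4,5]. The strictly incoherent operations have a simple implementation [6,7], but are much weaker at distillation [8].

Egloff et al. [1] proposed a constructive alternative, LOP, in which measurements and feed-forward are free. They proved that LOP contains all of IQO for a two-dimensional wire and gave a counterexample in dimension three. In general they obtained an implementation with success probability $1/d$, and they concluded that the two theories are close.

Related work has studied the cost of channels when IO themselves are free [9], hierarchies of distributed incoherent operations [10], and the measurement coherence needed for distillation [11]. To our knowledge, the bound of [1] has not been improved, and no growing lower bound was known on the coherence that LOP needs to perform an incoherent operation.

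Here we find the trade-off between coherence and fidelity up to logarithmic factors. The converse rests on the fact that LOP can merge basis states of the wire but never split them. Bounding a protocol at intermediate times goes back to work on nonlocality without entanglement [12,13], and we borrow a graph peeling procedure from [14]. The main new ingredient is a family of quadratic forms that decreases under every merger. The proofs are collected in the appendices.

## I. Incoherent operations on physical wires

A wire $W$ has a fixed incoherent basis, whose elements we call *labels*, and is attached to a quantum system $Q$. An LOP protocol [1] is a finite adaptive sequence of the following steps:

1. permuting labels;
2. applying a diagonal unitary to $W$;
3. measuring $Q$ and writing the outcome on a new subsystem of $W$;
4. forwarding a subsystem of $W$ to $Q$.

Dimensions are finite but may change. An IQO is a channel with Kraus operators
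$$K_\alpha=\sum_{i=1}^d|f_\alpha(i)\rangle\langle i|_W\otimes E_\alpha(i)_Q ,\tag{1}$$
and it is an IO if $Q$ is trivial. The sets $f_\alpha^{-1}(b)$ are the *fibres* of $K_\alpha$.

Logarithms are binary, and $\Psi_k=k^{-1/2}\sum_{r=1}^k|r\rangle$. The fidelity $F$ of two channels is the squared fidelity of their outputs, minimized over inputs with a reference system. An ancilla of *size* $k$ is any state of $Q$ and an additional $k$-dimensional wire.

**Theorem 1 (Simulation).** *Let $\Lambda$ be an IQO with a $d$-dimensional input wire, and let $1\le k\le d$. There is an LOP protocol that consumes $\Psi_k$ and implements $p\Lambda+(1-p)\Lambda''$, where $\Lambda''$ is a channel and*
$$p=\frac{1}{4\lceil\sqrt{d/k}\,\rceil}\ge\frac18\sqrt{k/d}.$$
*In particular, $F\ge p$.*

The case $k=1$ uses no coherence. It improves the weight $1/d$ of [1] quadratically, but success is no longer announced.

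For the converse, let $d=2^n\ge16$, let $s\le d$ be a power of two, and put $m=d/s$ and $N=4d^4$. We take $N$ random partitions of $[d]=\{1,\dots,d\}$ into blocks $S_{\alpha,1},\dots,S_{\alpha,m}$ of size $s$. Each block carries a vector $v_{\alpha,b}$ with random entries $\pm s^{-1/2}$ on it and zeros elsewhere. The channel $\Lambda_{d,s}$ has the Kraus operators
$$K_\alpha=\sqrt{\Big(1-\frac1d\Big)\frac sN}\;\sum_{b=1}^m|b\rangle\langle v_{\alpha,b}|\otimes|\alpha\rangle_Q .\tag{2}$$
It is completed by operators $|1\rangle\langle w|\otimes|{\perp}\rangle_Q$ of total probability at most $2/d$.

**Theorem 2 (Hard operations).** *The partitions and signs can be chosen so that $\Lambda_{d,s}$ is an IQO and, for every $k$, every LOP simulation with an ancilla of size $k$ satisfies*
$$F\le 2^{14}n^6\Big(\frac1s+\frac{ks}{d}\Big).$$
*The bound also holds if the protocol borrows a catalyst $\Psi_c$ of any dimension, with $F$ measured against $\Lambda_{d,s}(\cdot)\otimes\Psi_c$.*

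The output on $Q$ is classical. Writing it on the wire instead gives an IO that is equally hard, since the record can be forwarded for free.

Let $F(d,k)$ be the best fidelity achievable with an ancilla of size $k$, minimized over all IQO with a $d$-dimensional input wire.

**Corollary 3 (Trade-off).** *For $d\ge2$ and $1\le k\le d$,*
$$\tfrac18\sqrt{k/d}\;\le\;F(d,k)\;\le\;2^{17}(\log d)^6\sqrt{k/d}.$$

We have not optimized the constants or the power of the logarithm.

### A. Heralded implementations

Proposition 6 of [1] asks for an outcome, recognizable as success, whose operation is exactly $p\Lambda$. For this stricter task its bound $p\ge 1/d$ has the right order.

**Proposition 4 (Heralding).** *For all large $d$ there is an IQO with a $d$-dimensional input wire whose heralded LOP implementations all have $p\le(27/4+o(1))/d$.*

## II. Coherence cost of incoherent operations

By Theorem 5 of [1], $\Psi_d$ suffices for any channel on a $d$-dimensional wire. One might expect an operation that creates no coherence to need much less. For large $d=2^n$, let $\Lambda_d=\Lambda_{d,s}$ with $n^7\le s<2n^7$.

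**Corollary 5 (Single use).** *The state $\Psi_{d/s}$ suffices to implement $\Lambda_d$ exactly. Every ancilla of size $k\le d/n^{14}$ gives $F=O(1/n)$, with or without a maximally coherent catalyst. Hence, at any fixed positive fidelity, the least possible $\log k$ is $\log d-\Theta(\log\log d)$.*

The operators (2) have fibres of size $O(\log^7d)$, so they can be implemented without coherence with heralded probability $1/s$. A fairly high success probability is thus compatible with a nearly maximal cost.

A large ancilla of arbitrary form, reused many times, does not avoid this cost. For a state $\sigma$ of wire and $Q$, let $C_f(\sigma)$ be the least average Shannon entropy of the wire label over pure-state decompositions of $\sigma$. For trivial $Q$ this is the coherence of formation [6].

**Theorem 6 (Repeated use).** *Suppose an LOP protocol with ancilla $\sigma$ simulates $T$ uses of $\Lambda_d$, returning each output before it receives the next input. Suppose that, when the inputs are halves of fresh maximally entangled pairs, each output together with its reference is within trace distance $\varepsilon$ of the ideal state. Then*
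$$C_f(\sigma)\ge T\big[(1-2\varepsilon)\log d-O(\log\log d)\big],$$
*with an absolute implied constant.*

## III. Conclusion

LOP and IQO have the same free states, yet simulating some incoherent operations by LOP takes almost as much coherence as teleporting the whole input. This makes quantitative the objection that incoherent operations lack a free implementation [4,5], in a model that allows arbitrary destructive measurements and feed-forward.

Three questions remain. We do not know the correct logarithmic factor in Corollary 3, and our hard channels are not explicit. Theorem 6 also does not cover protocols that receive all $T$ inputs at once.

## Appendix A: Proofs on the simulation of incoherent operations

We use two facts from [1]. Every instrument with Kraus operators $\sum_i|i\rangle\langle i|\otimes E_\alpha(i)$ is in LOP (a special case of Proposition 3 there). With $\Psi_k$, LOP can teleport a $k$-dimensional system from $Q$ into the wire (proof of Theorem 5 there).

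**Proof of Theorem 1.** Write $\mathcal E\ge\mathcal E'$ if $\mathcal E-\mathcal E'$ is completely positive, and put $[L]=L(\cdot)L^\dagger$. For any $L_1,\dots,L_r$,
$$r\sum_j[L_j]-\Big[\sum_jL_j\Big]=\sum_{i<j}[L_i-L_j]\ge0.\tag{3}$$

Let $s=\lceil\sqrt{d/k}\rceil$. Split $K_\alpha=K_\alpha^<+K_\alpha^>$, where $K_\alpha^<$ collects the fibres with at most $s$ elements. Put $\Lambda^{<}=\sum_\alpha[K^<_\alpha]$ and $\Lambda^{>}=\sum_\alpha[K^>_\alpha]$. We use two protocols, each of which outputs a fixed state on failure.

The first refines the stochastic protocol of [1]. The diagonal blocks of $\sum_\alpha K_\alpha^\dagger K_\alpha=\mathbb 1$ show that the operators $\sum_i|i\rangle\langle i|\otimes E_\alpha(i)$ form an instrument. Apply it and relabel $i\mapsto(f_\alpha(i),z)$. Here $z$ is the position of $i$ in its fibre, increased by $s$ if the fibre has more than $s$ elements. Forward $z$ and test for $s^{-1/2}\sum_{z\le s}|z\rangle$. Success has Kraus operators $K_\alpha^</\sqrt s$, so this channel is $\ge\Lambda^</s$.

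The second forwards the input and applies the instrument $\{K_\alpha\}$ inside $Q$. There are at most $d/(s+1)<sk$ large fibres, so their output labels can be divided into $s$ groups of at most $k$. Measure which group occurs, if any, teleport it into the wire, and restore the labels. By (3), this channel is $\ge\Lambda^>/s$.

Choose each protocol with probability $1/2$. Since (3) gives $\Lambda\le2(\Lambda^<+\Lambda^>)$, the mixture is $\ge\Lambda/(4s)$. Both maps preserve the trace, which yields the decomposition. Finally, $\rho'\ge p\rho$ implies $F(\rho,\rho')\ge p$. ∎

For the converses we purify the ancilla on $Q$ and keep in $Q$ everything the protocol discards. A *branch* $\omega$ is the list of outcomes up to a given step. Its Kraus operator $L_\omega$ has the form (1), with a label map $f_\omega$. Let $\Omega_x=f_\omega^{-1}(x)$ be the set of initial labels that have become $x$; we ignore labels with $\Omega_x=\emptyset$. With a reference $R$, write the unnormalized state of the branch as $\sum_x|x\rangle|\psi_x\rangle_{RQ}$, and put $A_x=\operatorname{Tr}_Q|\psi_x\rangle\langle\psi_x|$.

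**Lemma 7.** *Permutations and phases only rename the pairs $(\Omega_x,A_x)$. A measurement leaves each $\Omega_x$ unchanged, and $A_x$ is the sum of its versions in the new branches. Forwarding replaces groups of pairs by $(\bigcup\Omega_x,\sum A_x)$.*

*Proof.* The first claim is immediate, and the second is completeness of the measurement on $Q$. Forwarding the part $z$ of $x=(x',z)$ gives $\psi_{x'}=\sum_z\psi_{(x',z)}\otimes|z\rangle$. Tracing out $Q$ removes the cross terms. ∎

Next we fix the partitions. Blocks are indexed by $(\alpha,b)$ and counted with multiplicity. For $V\subseteq[d]$ and a family $\mathcal S$ of blocks, let $e(V,\mathcal S)=\sum_{S\in\mathcal S}|S\cap V|$.

**Lemma 8.** *The partitions and signs can be chosen so that $G=\frac sN\sum_{\alpha,b}|v_{\alpha,b}\rangle\langle v_{\alpha,b}|$ obeys $\|G-\mathbb 1\|\le1/d$ and, for all $V$ and $\mathcal S$,*
$$e(V,\mathcal S)\le6n\big(|V|+|\mathcal S|\big)+2|V||\mathcal S|/m.\tag{4}$$

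*Proof.* Choose all partitions and signs uniformly and independently. Then $G_{ii}=1$, and $\mathbb E\,G_{ij}^2=\frac{s-1}{N(d-1)}$ for $i\ne j$. The expected squared Frobenius norm of $G-\mathbb 1$ is therefore at most $1/(4d^2)$. The first property fails with probability at most $1/4$.

The second is a standard expansion estimate. Suppose $\mathcal S$ contains $t$ blocks of one partition. Their union $U$ is a uniform set of size $ts$, so
$$\mathbb E\,2^{|V\cap U|}=\sum_{J\subseteq V}\Pr[J\subseteq U]\le(1+t/m)^{|V|}\le4^{|V|t/m}.$$
By independence and Markov's inequality, (4) fails for a given pair with probability at most $d^{-6(|V|+|\mathcal S|)}$. There are at most $4d^5$ blocks. Summing over nonempty $V$ and $\mathcal S$ gives at most
$$\sum_{a\ge1}d^{-5a}\sum_{b\ge1}(4/d)^b<\tfrac19.\qquad∎$$

The operators (2) now satisfy
$$(1-2/d)\mathbb 1\le\sum_\alpha K_\alpha^\dagger K_\alpha=(1-1/d)G\le\mathbb 1.$$
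A spectral decomposition of the remainder supplies the vectors $w$, so $\Lambda_{d,s}$ is an IQO.

The following lemma is the core of the converse.

**Lemma 9.** *Let $\lambda,\tau\ge1$, and suppose $e(V,\mathcal S)\le\lambda|V|+\tau|\mathcal S|$ whenever $|V|\le\beta$. For each $B\subseteq[d]$ with $|B|\le\beta$ there is a positive semidefinite quadratic form $Z_B$, on vectors $\xi$ supported in $B$, such that*

1. *$Z_{B'}(\xi)\le Z_B(\xi)$ if $B\subseteq B'$ and $\xi$ is supported in $B$;*
2. *$Z_B(\xi)\ge|\langle v_S|\xi\rangle|^2$ for every block $S$;*
3. *$Z_{\{i\}}(|i\rangle)=48\lambda\tau n^2/s$.*

*Proof.* We peel $B$ in layers, as in [14]. Put $V_0=B$ and
$$\mathcal S_\ell=\{S:|S\cap V_\ell|>2\tau\},$$
$$V_{\ell+1}=\{i\in V_\ell: i\text{ lies in more than }4\lambda\text{ blocks of }\mathcal S_\ell\}.$$
Both sequences decrease with $\ell$, and each term increases with $B$.

Since $\tau|\mathcal S_\ell|\le e(V_\ell,\mathcal S_\ell)/2$, the hypothesis gives $e(V_\ell,\mathcal S_\ell)\le2\lambda|V_\ell|$. Thus $|V_{\ell+1}|<|V_\ell|/2$ unless $V_\ell$ is empty, and $V_n=\emptyset$.

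For blocks $S$ and points $i\in B$, define the levels
$$\ell(S)=\min\{\ell:S\notin\mathcal S_\ell\}\le n,\qquad \ell(i)=\max\{\ell:i\in V_\ell\}\le n-1,$$
and the sets
$$X_S=S\cap V_{\ell(S)},\qquad O_i=\{S\in\mathcal S_{\ell(i)}:i\in S\}.$$
Then $|X_S|\le2\tau$ and $|O_i|\le4\lambda$. For $i\in S\cap B$, we have $i\in X_S$ exactly when $S\notin O_i$.

Introduce the counters
$$g_S=1+4\tau\ell(S)+|X_S|,\qquad h_i=8\lambda\ell(i)+|O_i|\le8\lambda n-1.$$
With $u_S=\sum_{i\in(S\cap B)\setminus X_S}v_S(i)\xi_i$, set
$$\frac{Z_B(\xi)}{6\tau n}=\sum_S\frac{|u_S|^2}{g_S}+\frac1s\sum_{i\in B}(8\lambda n-h_i)|\xi_i|^2 .\tag{5}$$

We use the Cauchy–Schwarz inequality in the following form. If $u'=u+s^{-1/2}\sum_{i\in D}\pm\xi_i$ and $g>0$, then
$$\frac{|u'|^2}{g+|D|}\le\frac{|u|^2}{g}+\frac1s\sum_{i\in D}|\xi_i|^2.\tag{6}$$

*Property 1.* Mark the objects for $B'$ by primes. If $\ell'(S)=\ell(S)$, then $X_S\subseteq X_S'$. Otherwise $\ell'(S)>\ell(S)$, and
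$$|X_S\triangle X'_S|\le|X_S|+|X'_S|\le|X'_S|-|X_S|+4\tau.$$
In both cases $|X_S\triangle X_S'|\le g_S'-g_S$. The same argument gives $|O_i\triangle O_i'|\le h_i'-h_i$ for $i\in B$.

Apply (6) with $D=(X_S\triangle X'_S)\cap B$ and sum over $S$. A point $i\in B$ belongs to this set exactly when $S\in O_i\triangle O_i'$. The first sum in (5) therefore grows by at most $s^{-1}\sum_{i\in B}(h_i'-h_i)|\xi_i|^2$. The second sum falls by exactly this amount.

*Property 2.* Apply (6) with $D=X_S$ and $u'=\langle v_S|\xi\rangle$. Then use $g_S+|X_S|\le1+4\tau n+4\tau\le6\tau n$ and $8\lambda n-h_i\ge1$.

*Property 3.* For $B=\{i\}$ all levels vanish, $h_i=0$, and every $u_S$ is zero. ∎

By (4), the lemma applies for every $j\ge0$ with $\beta=2^jm$, $\lambda=6n$ and $\tau=7n2^j$. The value in property 3 is then $2^j\eta$, where
$$\eta=2016\,n^4/s.$$
Below we identify each form with its operator.

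**Proof of Theorem 2.** Let $c=1$ if there is no catalyst. Feed the protocol half of $d^{-1/2}\sum_i|i\rangle_R|i\rangle$. The initial labels are pairs $(i,r)$, where $r$ takes $kc$ values with some probabilities $\pi(r)$, and $A_{(i,r)}=\pi(r)|i\rangle\langle i|/d$.

Let $B_x$ be the set of $i$ that occur in $\Omega_x$. Then $A_x$ is supported in $B_x$, and in every branch
$$\sum_x|B_x|\le dkc.\tag{7}$$
Fix $j$, and extend the forms by $Z_B=0$ for $|B|>2^jm$. By Lemma 7 and property 1, no step increases $\sum_{\omega,x}\operatorname{Tr}Z_{B_x}A_x$. Its initial value is $2^j\eta$.

At the end, forward all of the wire except the output and the catalyst. The labels are now $x=(b,u)$ with $b\le m$ and $u\le c$.

Test the result as follows. Read the record on $Q$ and include it in $\omega$. Reject $\perp$. On reading $\alpha$, test for $\varphi_\alpha\otimes\Psi_c$, where
$$\varphi_\alpha=m^{-1/2}\sum_b|v_{\alpha,b}\rangle_R|b\rangle .$$
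The ideal channel passes with probability $1-1/d$. By the triangle inequality, the simulation passes in branch $\omega$ with probability
$$P_\omega\le\frac1{mc}\Big(\sum_x\sqrt{y_x}\Big)^2,\qquad y_x=\langle v_{\alpha,b}|A_x|v_{\alpha,b}\rangle .$$

Put $x$ in class $0$ if $|B_x|\le m$. For $1\le j\le\log s$, put it in class $j$ if $2^{j-1}m<|B_x|\le2^jm$. Let $Y_{j,\omega}$ be the sum of $y_x$ over class $j$, taken to be zero for the record $\perp$. Property 2 and the monotonicity above give $\sum_\omega Y_{j,\omega}\le2^j\eta$.

By (7), class $j\ge1$ contains at most a fraction $w_j=2ks^2/(2^jd)$ of the $mc$ labels. Put $w_0=1$. Cauchy–Schwarz within each class gives
$$\sqrt{P_\omega}\le\sum_j\sqrt{w_jY_{j,\omega}}.$$
Minkowski's inequality then bounds $P=\sum_\omega P_\omega$:
$$\sqrt P\le\sum_j\sqrt{w_j2^j\eta}\le\sqrt\eta\,\Big(1+n\sqrt{2ks^2/d}\Big).$$
Hence $P\le8064\,n^6(1/s+ks/d)$. Monotonicity of the fidelity under the test gives
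$$F\le(\sqrt P+d^{-1/2})^2\le2P+2/d,$$
which proves the claim. ∎

**Proof of Corollary 3.** The lower bound is Theorem 1. For the upper bound, let $d'$ be the largest power of two not exceeding $d$. The bound exceeds one if $d'<16$ or $k>d'$.

Otherwise, choose a power of two $s$ with $\frac12\sqrt{d'/k}<s\le\sqrt{d'/k}$. Extend $\Lambda_{d',s}$ to $d$ labels by the Kraus operators $|1\rangle\langle i|\otimes|{\perp}\rangle$ for $i>d'$. Theorem 2 applies to inputs on the first $d'$ labels, and
$$1/s+ks/d'\le3\sqrt{2k/d}.\qquad∎$$

## Appendix B: Proofs on the coherence cost of incoherent operations

**Proof of Corollary 5.** Forward the input, apply $\Lambda_d$ in $Q$, and teleport the $m$-dimensional output back. For $k\le d/n^{14}$, Theorem 2 gives $F\le3\cdot2^{14}/n$. ∎

For repeated use we replace the count (7) by an entropy estimate. We apply the same test, without a catalyst.

**Lemma 10.** *Consider one simulated use of $\Lambda_d$, with a pure ancilla whose label distribution is $\pi$. Let the final label be $x=(b,r')$, where $b$ is the output and $r'$ is kept as memory. If the test is passed with probability $q$, then*
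$$H(r'|b,\omega)\le H(\pi)-(2q-1)n+2\log s+O(1).$$

*Proof.* Take the forms of Lemma 9 for $\beta=m$. Define operators on $R$ by $D_\emptyset=\mathbb 1$ and
$$D_B=\mathbb 1-\big[(\mathbb 1_B+nZ_B)^{-1}\oplus0\big]\ge0 .$$
They obey
$$\langle\xi|\mathbb 1-D_B|\xi\rangle=\max_{\operatorname{supp}\zeta\subseteq B}\big[2\operatorname{Re}\langle\xi|\zeta\rangle-\|\zeta\|^2-nZ_B(\zeta)\big].$$
The three properties of Lemma 9 therefore give
$$D_{B'}\le D_B\ \ (B\subseteq B'),\qquad D_B\ge\tfrac n{n+1}|v_S\rangle\langle v_S|,\qquad\langle i|D_{\{i\}}|i\rangle\le n\eta.\tag{8}$$
For the middle inequality, replace $Z_B(\zeta)$ by $|\langle v_S|\zeta\rangle|^2$ and maximize over all $\zeta$.

Drop labels with $\pi(r)=0$, and put
$$\mu_x(i)=\sum_{r:(i,r)\in\Omega_x}\pi(r)/d,\qquad M_x=\sum_i\mu_x(i).$$
In each branch, $\sum_xM_x=1$. Define
$$\Gamma_x=\int_0^{\log(m/M_x)}D_{B_x(t)}\,dt,\qquad B_x(t)=\{i:\mu_x(i)\ge2^{-t}\}.$$
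On this range $|B_x(t)|\le M_x2^t\le m$, so the integrand is defined.

Enlarging $\Omega_x$ decreases both the integrand and the range. By Lemma 7, no step increases $\sum_{\omega,x}\operatorname{Tr}\Gamma_xA_x$.

For $t<\log(1/M_x)$ the set $B_x(t)$ is empty, and the rest of the range has length $\log m$. By (8), the initial value of the sum is at most
$$H(\pi)+n+n^2\eta=H(\pi)+n+O(1).$$
In a final branch with record $\alpha$,
$$\Gamma_x\ge\log(1/M_x)\,\mathbb 1+\tfrac n{n+1}\log m\;|v_{\alpha,b}\rangle\langle v_{\alpha,b}| .$$
For the record $\perp$ we omit the second term.

By Gibbs' inequality, the first terms contribute at least $H(b,r'|\omega)$. The projector onto $\varphi_\alpha$ is dominated by $\sum_b|v_{\alpha,b}\rangle\langle v_{\alpha,b}|\otimes|b\rangle\langle b|$, so the second terms contribute at least $q\log m-1$. Thus
$$H(b,r'|\omega)+q\log m\le H(\pi)+n+O(1).\tag{9}$$

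It remains to bound $H(b|\omega)$ from below. Let $\rho$ be the normalized state of reference and output in a branch, and let $q_\omega$ be its probability of passing. Let $\Delta$ dephase $b$. The state $\Delta\rho$ passes with probability at most $1/m$. The standard entropy bound for a projective measurement, followed by data processing, gives
$$H(b)_\rho\ge S(\Delta\rho)-S(\rho)=S(\rho\|\Delta\rho)\ge q_\omega\log m-1.$$
Averaging yields $H(b|\omega)\ge q\log m-1$. Subtract this from (9) and use $\log m=n-\log s$. ∎

**Proof of Theorem 6.** Take an optimal decomposition of $\sigma$ and include its index in the branch. After each use, measure the released label $b$ and include the result in the branch too. Regard the used reference as an untouched part of $Q$.

None of this changes the statistics of later uses. In every refined branch, the next use starts from a pure ancilla.

Lemma 10 is affine in $q$, so it can be averaged over these branches. For each use, the average of $q$ is at least $1-\varepsilon-1/d$. The mean entropy of the memory label therefore drops by at least $(1-2\varepsilon)n-O(\log n)$ per use. It starts at $C_f(\sigma)$ and cannot become negative. ∎

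## Appendix C: A hard example for heralded implementation

**Proof of Proposition 4.** Put $s=\lfloor d/3\rfloor$, $N=d^4$ and $\theta=d/9+d^{2/3}$. Choose independent uniform sets $S_1,\dots,S_N$ of size $s$. Let $v_\alpha$ have independent random entries $\pm s^{-1/2}$ on $S_\alpha$.

The operator $G=\frac dN\sum_\alpha|v_\alpha\rangle\langle v_\alpha|$ has mean $\mathbb 1$. Its expected squared Frobenius deviation is at most $d^2/N$, so $\|G-\mathbb 1\|\le2/d$ with probability at least $3/4$.

By Hoeffding's inequality for sampling without replacement [15], two given sets share more than $\theta$ points with probability at most $e^{-6d^{1/3}}$. For large $d$ we can therefore fix a choice with $\|G-\mathbb 1\|\le2/d$ and all pairwise intersections of size at most $\theta$.

Pick $j_\alpha\in S_\alpha$, let $\kappa^2=d/[N(1+3/d)]$, and set
$$K_\alpha=\kappa\Big(|j_\alpha\rangle\langle v_\alpha|+\frac1d\sum_{i\notin S_\alpha}|i\rangle\langle i|\Big).$$
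Then $\sum_\alpha K_\alpha^\dagger K_\alpha\le\mathbb 1$. Record $\alpha$ on $Q$ and complete the channel with the record $\perp$, as before.

Consider a heralded implementation, followed by a reading of the record. Success with record $\alpha$ is the operation $p[K_\alpha]$, which has Kraus rank one. Each contributing branch therefore has $L_\omega=K_\alpha\otimes|g_\omega\rangle$, and the values $\|g_\omega\|^2$ sum to $p$ for each $\alpha$.

No column of $K_\alpha$ vanishes, so on such a branch the final fibres are $S_\alpha$ and singletons. By Lemma 7, the set $U$ of initial labels lying in non-singleton fibres grows from $\emptyset$ to $S_\alpha$.

Stop each such branch at the first node $\nu$ with $|U|>\theta$. Since $U\subseteq S_\alpha$, the node determines $\alpha$. No stopping node precedes another, so the effects $X_\nu=L_\nu^\dagger L_\nu$ satisfy $\sum_\nu X_\nu\le\mathbb 1$.

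Let $a_\nu$ be the sum of $\|g_\omega\|^2$ over the contributing branches through $\nu$. Then
$$\sum_\nu a_\nu=pN,\qquad X_\nu\ge a_\nu\kappa^2|v_\alpha\rangle\langle v_\alpha|.$$

The step leading to $\nu$ is a forwarding, which does not change the effect. Hence $X_\nu$ is diagonal outside the previous merged set $U^-$, and $|U^-|\le\theta$. Evaluate the last inequality on the vector with entries $\sqrt s\,v_\alpha(i)$ on $S_\alpha\setminus U^-$ and zeros elsewhere. This gives
$$\operatorname{Tr}X_\nu\ge a_\nu\kappa^2(s-\theta)^2/s .$$
Summing over $\nu$, we obtain
$$p\le\frac{(1+3/d)\,s}{(s-\theta)^2}=\frac{27/4+o(1)}{d}.\qquad∎$$
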